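\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bQ}{\mathbf{Q}}

\title{A short proof of the delay lower bound\\
in resource constrained load balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ identical servers, each with its own queue, and a dispatcher
that must route every job as soon as it arrives. Arrivals form a renewal process
of rate $\lambda n$, and job sizes have a general distribution. Gamarnik,
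Tsitsiklis, and Zubeldia showed that under a symmetric policy with $O(\log n)$
bits of memory and $O(n)$ messages per unit of time, the steady-state queueing
delay cannot vanish as $n\to\infty$.

We give a short, self-contained proof of their theorem in its full generality.
The symmetries of a policy form a group, and one orbit count along a chain of
stabilizers replaces the construction and tracking of sets of distinguished
servers in the original argument.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a large server farm that operates below capacity, many servers are idle at a
typical moment. A job can avoid waiting only if the dispatcher finds one of them.
To do so, the dispatcher can communicate with the servers, or it can remember
what it learned earlier. Both options have a cost, and it is natural to ask how
much of each is needed.

Known policies answer this question from one side. The queueing delay vanishes as
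the number $n$ of servers grows if each job triggers a growing number of queries
\cite{MBLW}, or if the dispatcher keeps a long enough list of idle servers
\cite{Lu,Stolyar,GTZ18}. Section \ref{sec:review} recalls some of these policies.

The answer from the other side is due to Gamarnik, Tsitsiklis, and Zubeldia
\cite{GTZ}. For a broad class of symmetric policies, they proved that logarithmic
memory and a linear message rate do not suffice. Their proof associates a set of
at most a constant number of ``distinguished'' servers with every choice that the
dispatcher makes. It shows that these sets are unique and that they transform
correctly under permutations. It then bounds the number of idle servers in their
union, by following pairs of order-preserving permutations along a sample path.
Part of this machinery was later reused for heterogeneous servers \cite{GTZhet}.
We know of no other proof.

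\subsection{Our contribution}

We prove the theorem of \cite{GTZ}, with no additional hypotheses, from four
short lemmas. They replace Section 5 and Appendices B--D of that
paper.\footnote{All references to particular parts of \cite{GTZ} are to its arXiv
version.} No result of \cite{GTZ} is used.

The main observation is as follows. Record the servers that the dispatcher
queries or sends jobs to, and consider the group of symmetries that fix the
initial memory state and all the recorded servers. Until a server sends an
unsolicited message, this group also fixes the current memory state. Hence the
next server to be chosen is uniform on its orbit. A large orbit contains many
busy servers, and the orbit--stabilizer formula shows that only a few different
servers can come from small orbits. There is no need to construct sets of
distinguished servers, or to compare them at different times.

The probabilistic plan is that of \cite{GTZ}: we look at a quick succession of
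large jobs, and use nested ``bad'' events and Markov's inequality to make all
uninformed choices land on busy servers. Comparing a binomial coefficient with
the number of memory states is also their idea. The group-theoretic viewpoint is
suggested by the classical description of subgroups of small index in the
symmetric group \cite[Section 5.2]{DM}, and by the support theorems for symmetric
circuits \cite{Otto,AD}. We need none of those results, only the standard device
of multiplying indices along a chain of stabilizers.

\begin{remark}
Our argument also takes care of two points in the proof of Lemma 5.3 of
\cite{GTZ}. That proof treats the time until the next arrival as independent of
the stationary queue state, which is true for Poisson arrivals but need not be
for renewal ones. We start at an arrival instead. Moreover, its constant depends
on the rate $\mu$ of the clock that triggers spontaneous messages, which is a
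parameter of the policy. Ours does not, so $\mu$ may grow with $n$.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:notation} fixes notation, and Section \ref{sec:model} states the
model and the theorem. Section \ref{sec:review} relates the theorem to some
familiar policies. The proof occupies Section \ref{sec:proof}, and Section
\ref{sec:conclusions} closes with two questions.

\section{Notation}\label{sec:notation}

The set of servers is $\mathcal{N}_n\triangleq\{1,\dots,n\}$. Vectors are written
in boldface, $|\bx|$ is the dimension of $\bx$, and $(\bx,\bs)$ is the
concatenation of $\bx$ and $\bs$. The empty vector is allowed. A permutation of
$\mathcal{N}_n$ acts on vectors of servers entry by entry. The symbol
$\overset{d}{=}$ denotes equality in distribution.

Suppose that a finite group $G$ acts on a set. The \textbf{orbit} of a point $y$
is $\{gy:g\in G\}$, and the \textbf{index} of a subgroup $H$ is
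$[G:H]\triangleq|G|/|H|$. We use the orbit--stabilizer formula in the following
form: if every element of $H$ fixes $y$, then the orbit of $y$ under $G$ has at
most $[G:H]$ points, with equality when $H$ contains all the elements that fix
$y$.

\section{Model and main result}\label{sec:model}

The model, the assumptions, and the theorem in this section are those of
\cite{GTZ}.

\subsection{Modeling assumptions}

Each of the $n$ servers works at unit rate, whenever it has work, on its own FIFO
queue of unlimited capacity. Jobs arrive at the times $T_k$ of a delayed renewal
process $A_n(t)$ of rate $\lambda n$, where $0<\lambda<1$. Their sizes $W_k$ are
i.i.d., with a fixed distribution of mean one. The state $\bQ_i(t)$ of server $i$
is the finite list of the remaining sizes of its jobs, and their sum is its
\textbf{workload}. The \textbf{queueing delay} $L_k$ of job $k$ is the time from
its arrival to the start of its service.

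\subsection{Framework for dispatching policies}

The dispatcher has a memory state $M(t)$ in a finite set $\mathcal{M}_n$, which
amounts to $\log_2|\mathcal{M}_n|$ bits. A policy consists of a rate $\mu$ and of
measurable functions that govern three types of events. Below, $U_k,V_k,X,Y$ are
uniform on $[0,1]$ and are drawn afresh at each event. These variables, the job
sizes, the arrival process, and the Poisson clock are mutually independent.

\medskip\noindent\textbf{Job arrivals.} Suppose that job $k$ finds the memory in
state $m$. The dispatcher samples a vector of distinct servers
\[ \bS_k=f_1(m,W_k,U_k), \]
and learns the vector $\bq$ of their states, at a cost of $2|\bS_k|$ messages. It
sends the job to the server
\[ D_k=f_2(m,W_k,\bS_k,\bq,V_k), \]
and changes its memory state to $f_3(m,W_k,\bS_k,\bq,D_k)$.

\medskip\noindent\textbf{Spontaneous messages.} At each point $t$ of a Poisson
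clock of rate $\mu n$, the value $i=g_1(\bQ(t),X)\in\{0\}\cup\mathcal{N}_n$ is
computed. If $i\neq0$, then server $i$ sends one message, and the memory changes
from $m$ to $g_2(m,i,\bQ_i(t))$.

\medskip\noindent\textbf{Service completions.} When server $i$ completes a job at
time $t$, it sends one message if $h_1(\bQ_i(t),Y)=1$. The memory then changes
from $m$ to $h_2(m,i,\bQ_i(t))$.

\medskip
All of these operations take no time, and the memory changes in no other way.
Simultaneous events, if there are any, are processed one by one in a fixed order.

\begin{assumption}[Symmetric policies]\label{ass:sym}
For every permutation $\sigma$ of $\mathcal{N}_n$, there is at least one
permutation $\sigma_M$ of $\mathcal{M}_n$ such that, for all arguments
$m,w,\bs,\bq,d$, and for $U,V$ uniform on $[0,1]$,
\begin{align}
 \sigma\big(f_1(m,w,U)\big)
   &\overset{d}{=} f_1\big(\sigma_M(m),w,U\big), \label{eq:sym1}\\
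 \sigma\big(f_2(m,w,\bs,\bq,V)\big)
   &\overset{d}{=} f_2\big(\sigma_M(m),w,\sigma(\bs),\bq,V\big), \label{eq:sym2}\\
 \sigma_M\big(f_3(m,w,\bs,\bq,d)\big)
   &= f_3\big(\sigma_M(m),w,\sigma(\bs),\bq,\sigma(d)\big). \label{eq:sym3}
\end{align}
\end{assumption}

No symmetry is required of $g_1$, $g_2$, $h_1$, or $h_2$.

\subsection{Delay lower bound for resource constrained policies}

The \textbf{average message rate} is the limit superior, as $t\to\infty$, of the
number of messages in $(0,t]$ divided by $t$. Let $Z(t)$ be the time until the
next arrival, and suppose that the Markov process $(\bQ(t),M(t),Z(t))$ is
stationary, with invariant probability measure $\pi$. We extend it to all
$t\in\mathbb{R}$. The law $\PP^0_\pi$ of the system as seen by a \textbf{typical
job}, which is labeled $0$ and arrives at time $T_0=0$, is defined by
\begin{equation}\label{eq:palm}
 \EE^0_\pi[F_0]\triangleq
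 \frac{1}{\lambda nt}\,\EE_\pi\Bigg[\sum_{k=1}^{A_n(t)}F_k\Bigg].
\end{equation}
Here $F_k$ is any nonnegative function of the trajectory as seen from job $k$. By
stationarity, the choice of $t>0$ is immaterial. The performance metric is
$\EE^0_\pi[L_0]$.

\begin{assumption}\label{ass:arr}
There are constants $\overline\epsilon>0$ and $\delta_\epsilon>0$, for
$0<\epsilon\leq\overline\epsilon$, such that the inter-arrival time $I_n$ of
$A_n(t)$ satisfies
\[ \delta_\epsilon\leq\PP(I_n\leq\epsilon/n)\leq1-\delta_\epsilon,
 \qquad\text{for all $n$ and all }\epsilon\in(0,\overline\epsilon]. \]
\end{assumption}

\begin{theorem}[Positive delay; Theorem 3.1 of \cite{GTZ}]\label{thm:main}
Fix $\lambda\in(0,1)$, $c>0$, $\alpha>0$, the job size distribution, and arrival
processes that satisfy Assumption \ref{ass:arr}. There exist $\zeta>0$ and $n_0$,
depending only on these data, for which the following holds. Let $n\geq n_0$, and
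consider any policy that satisfies Assumption \ref{ass:sym} and has at most
$c\log_2n$ bits of memory. If $\pi_n$ is an invariant probability measure under
which the expected average message rate is at most $\alpha n$, then
\[ \EE^0_{\pi_n}[L_0]\geq\zeta. \]
\end{theorem}

\section{Dispatching policies in the literature}\label{sec:review}

The following examples, for Poisson arrivals and exponential job sizes, show the
scope of the theorem. A longer list appears in \cite[Section 4]{GTZ}.

\subsection{Policies based on sampling}

Joining a shortest of $d$ randomly sampled queues \cite{VDK,Mitz} is symmetric
and has message rate $2d\lambda n$. Theorem \ref{thm:main} applies when $d$ is
fixed, even if a fixed number of servers is remembered from one arrival to the
next, as in \cite{MPS}. When $d\to\infty$, the delay vanishes \cite{MBLW}. Thus
the order of the message bound cannot be increased.

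\subsection{Pull-based policies}

If servers report when they are idle, and the dispatcher stores all the reports,
then the delay vanishes with a linear message rate \cite{Lu,Stolyar}. Any
superlogarithmic number of bits is enough for this \cite{GTZ18}. Thus the order
of the memory bound cannot be increased either.

\section{Proof of main result}\label{sec:proof}

Fix a policy and a measure $\pi_n$ as in the theorem. After rounding up, we may
assume that $c$ is an integer, and we have $|\mathcal{M}_n|\leq n^c$. From now
on, $\PP$ and $\EE$ stand for $\PP^0_{\pi_n}$ and $\EE^0_{\pi_n}$. Constants, and
the meaning of ``$n$ large enough,'' depend only on the data fixed in the
theorem. Two such constants are
\[ \rho\triangleq\PP(W_0\geq1)
 \qquad\text{and}\qquad \theta\triangleq\lambda\rho^2/50, \]
which are positive because job sizes have mean one. We will bound from below the
probability
\[ \eta\triangleq\PP(L_0\geq1/6). \]

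Section \ref{sec:memory} contains all of the combinatorics. It defines
``unlucky'' sequences of choices, which reach at most $c$ servers outside a given
set of busy ones. Section \ref{sec:burst} shows that a typical job has a constant
probability of starting a burst of $c+1$ large jobs. Section \ref{sec:bad} shows
that, with constant probability, the dispatcher is also unlucky throughout the
burst. One of these jobs must then wait (Section \ref{sec:end}).

\subsection{Limitations of finite memory}\label{sec:memory}

Let $G$ be the set of \emph{all} pairs of permutations $(\sigma,\sigma_M)$ that
satisfy \eqref{eq:sym1}--\eqref{eq:sym3}. It is finite, nonempty, and closed
under composition, so it is a group. It acts on servers through $\sigma$ and on
memory states through $\sigma_M$. By Assumption \ref{ass:sym}, it realizes every
permutation of the servers.

Fix a memory state $m$ and a set $B\subset\mathcal{N}_n$. For a vector $\bx$ of
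servers, possibly with repetitions, let $G(m,\bx)$ be the subgroup that fixes $m$
and every entry of $\bx$. We call the entry $\bx_i$ \textbf{informed} if its
orbit under $G(m,\bx_1,\dots,\bx_{i-1})$ has at most $(1-\theta)n$ points. We
call $\bx$ \textbf{unlucky} if each of its entries is informed or belongs to $B$.

For example, suppose that $m$ is a list of $c$ servers and that $G$ consists of
the relabelings. In a short vector, the informed entries are then those that are
stored in $m$ or repeat an earlier entry. The first lemma says that no other use
of the memory does better.

\begin{lemma}\label{lem:count}
Let $\ell$ be a constant positive integer. For all $n$ large enough, an unlucky
vector of dimension at most $\ell$ contains at most $c$ different servers outside
$B$.
\end{lemma}

\begin{proof}
Deleting an entry that repeats an earlier one changes none of the subgroups
involved. We may therefore assume that the vector $\bx$ has $d\leq\ell$ distinct
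entries, and it suffices to show that at most $c$ of them are informed. Let
$G_i\triangleq G(m,\bx_1,\dots,\bx_i)$, and let $O_i$ be the orbit of $\bx_i$
under $G_{i-1}$. The orbit--stabilizer formula gives $[G:G_i]\leq n^{c+i}$ and
$[G_{i-1}:G_i]=|O_i|$.

The group $G$ maps $O_i$ onto every set of the same size, while $G_{i-1}$ maps it
onto itself. Hence
\[ \binom{n}{|O_i|}\leq[G:G_{i-1}]\leq n^{c+\ell}. \]
For large $n$, we have $\binom{n}{k}\geq\binom{n}{c+\ell+1}>n^{c+\ell}$ whenever
$c+\ell<k\leq(1-\theta)n$. Thus every informed entry has $|O_i|\leq c+\ell$.

Similarly, $G$ maps $\bx$ onto every vector of $d$ distinct servers, while $G_d$
fixes it. If $c+1$ entries were informed, we would obtain
\[ (n-\ell)^d\leq[G:G_d]=[G:G_0]\prod_{i=1}^d|O_i|
 \leq n^c(c+\ell)^{c+1}n^{d-c-1}=(c+\ell)^{c+1}n^{d-1}, \]
which is false for large $n$.
\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $|B|\geq2\theta n$ and that $\bx$ is unlucky. Let $\bS$ be a random
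vector of $d$ servers whose law is invariant under $G(m,\bx)$. Then $(\bx,\bS)$
is unlucky with probability at least $\theta^d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Conditioned on its orbit
$O$ under $G(m,\bx)$, the entry $\bS_1$ is uniform on $O$. If
$|O|\leq(1-\theta)n$, this entry is informed. Otherwise $|O\cap B|\geq\theta n$,
and it lies in $B$ with probability at least $\theta$. So $(\bx,\bS_1)$ is
unlucky with probability at least $\theta$. Conditioned on $\bS_1=i$, the law of
$(\bS_2,\dots,\bS_d)$ is invariant under $G(m,\bx,i)$, and the induction
hypothesis applies whenever $(\bx,i)$ is unlucky.
\end{proof}

\subsection{Lower bound on the probability of a burst}\label{sec:burst}

We use three standard properties of the Palm measure \eqref{eq:palm}; see
\cite[Chapter 1]{BB}.\footnote{They also follow directly from \eqref{eq:palm}.
For (P1), take $F$ bounded, replace $F_k$ by $F_{k+1}$, and let $t\to\infty$. For
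(P2), note that the variables driving the system from job $k$ onward are
independent of the pair formed by $T_k$ and the state that job $k$ finds. For
(P3), apply the ergodic theorem to the sums of $\min\{F_k,K\}$ and let
$K\to\infty$.}
\begin{itemize}
\item[(P1)] The trajectory as seen from job $k$ has the same law for every
$k\in\mathbb{Z}$.
\item[(P2)] The job sizes, inter-arrival times, clock, and randomization
variables that drive the system from job $0$ onward have their original joint
law, and are independent of the state $(\bQ,M)$ that job $0$ finds.
\item[(P3)] If $F_k$ counts the events of some type from the arrival of job $k$
until that of job $k+1$, then $\lambda n\,\EE[F_0]$ is at most the expectation,
under $\pi_n$, of the long-run rate of these events.
\end{itemize}

We say that job $k$ \textbf{starts a burst} if
\begin{itemize}
\item[(i)] $W_k,\dots,W_{k+c}\geq1$ and $T_{k+c}-T_k\leq1/6$;
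\item[(ii)] job $k$ finds at least $2\theta n$ servers with workload at least
$1/3$;
\item[(iii)] no service is completed between the arrivals of jobs $k$ and $k+c$.
\end{itemize}

\begin{lemma}\label{lem:burst}
There is a constant $p_0>0$ such that, if $n$ is large enough and
$\eta\leq\rho/4$, then job $0$ starts a burst with probability at least $p_0$.
\end{lemma}

\begin{proof}
We first show that many servers are likely to be busy. Let $N_b$ be the number of
servers that job $0$ finds with workload at least $1/2$. For
$1\leq j\leq\lambda\rho n/8$, property (P1) and Markov's inequality give
\[ \PP\big(W_{-j}\geq1,\ T_{-j}\geq-1/2,\ L_{-j}<1/6\big)
 \geq\rho-\frac{2j}{\lambda n}-\eta\geq\frac{\rho}{2}. \]
A job with these three properties has remaining size at least $1/2$ from its
arrival until time $0$. Two such jobs cannot share a server, since the later one
would wait at least $1/2$. Hence
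$\EE[N_b]\geq\lfloor\lambda\rho n/8\rfloor\rho/2\geq3\theta n$ for large $n$. As
$N_b\leq n$, it follows that $\PP(N_b\geq2\theta n)\geq\theta$.

Next, let $N_d$ be the number of jobs that job $0$ finds in the system and that
depart by time $\overline\epsilon/n$. Since service is FIFO, $N_d$ is determined
by the state that job $0$ finds, so it is independent of $T_1$. If
$T_1>\overline\epsilon/n$, all these jobs depart before job $1$ arrives. The
long-run departure rate is at most $\lambda n$, so Assumption \ref{ass:arr} and
(P3) yield $\delta_{\overline\epsilon}\,\EE[N_d]\leq1$. With
$r\triangleq\lceil2/(\theta\delta_{\overline\epsilon})\rceil$, Markov's
inequality gives
\[ \PP(N_b\geq2\theta n,\ N_d<r)\geq\theta/2. \]

Let $K\triangleq r(c+1)$. Independently of this last event, and with probability
at least $(\rho\,\delta_{\overline\epsilon/K})^K$, jobs $0,\dots,K-1$ all have
size at least $1$ and arrive by time $\overline\epsilon/n$, which is at most
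$1/6$ for large $n$. Suppose that both events occur, and split these jobs into
$r$ consecutive blocks of $c+1$. Fewer than $r$ services are completed while they
arrive, so some block satisfies (iii). Every block satisfies (i), and also (ii),
because $1/2-1/6=1/3$. By (P1) and a union bound over the blocks, we can take
$p_0\triangleq\theta(\rho\,\delta_{\overline\epsilon/K})^K/(2r)$.
\end{proof}

\subsection{A sequence of ``bad'' events}\label{sec:bad}

From here on, ``unlucky'' refers to the memory state $m$ that job $0$ finds, and
to the set $B$ of servers that it finds with workload at least $1/3$.

We divide the handling of jobs $0,\dots,c$ into $J\triangleq3c+2$ consecutive
stages, and give stage $j$ a \textbf{cost} $C_j$. Job $k$ contributes, in this
order:
\begin{itemize}
\item a \emph{sampling} stage, in which $\bS_k$ is chosen, with cost $|\bS_k|$;
\item a \emph{dispatching} stage, in which $D_k$ is chosen and the memory is
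updated, with cost $1$;
\item if $k<c$, a \emph{waiting} stage, which lasts until job $k+1$ arrives, with
cost
\[ \mu n\int_{T_k}^{T_{k+1}}\!\int_0^1
 \mathbf{1}\big\{g_1(\bQ(t),u)\neq0\big\}\,du\,dt. \]
\end{itemize}
Let $\mathcal{F}_j$ be the $\sigma$-field generated by the state that job $0$
finds, all the $T_k$ and $W_k$ with $k\geq0$, the history of the first $j-1$
stages, and $C_j$. Between arrivals the queues evolve deterministically, whatever
messages are sent. Hence, if stage $j$ is a waiting stage, its number of
spontaneous messages is, given $\mathcal{F}_j$, Poisson with mean $C_j$. By (P3)
and the bound on the message rate, stages of all three types satisfy
\begin{equation}\label{eq:cost}
 \EE[C_j]\leq a\triangleq\max\{1,\alpha/\lambda\}.
\end{equation}
Starting from $p_0$, we define the positive constants
\begin{equation}\label{eq:rec}
 \xi_j\triangleq\frac{2a}{p_{j-1}},\qquad
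 p_j\triangleq\frac{p_{j-1}}{2}\,\theta^{\xi_j},\qquad j=1,\dots,J.
\end{equation}

The \textbf{record} is the vector $(\bS_0,D_0,\bS_1,D_1,\dots)$ of the servers
chosen so far. For $0\leq j\leq J$, let $\mathcal{H}_j$ be the event that job $0$
starts a burst, $C_i\leq\xi_i$ for all $i\leq j$, no spontaneous message is sent
in the first $j$ stages, and the record after $j$ stages is unlucky.

\begin{lemma}\label{lem:bad}
If $n$ is large enough and $\eta\leq\rho/4$, then $\PP(\mathcal{H}_j)\geq p_j$
for $j=0,\dots,J$.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ is Lemma \ref{lem:burst}. Under (i), only
jobs older than job $0$ can depart by time $T_c$, and their departure times are
determined by the state that job $0$ finds. So $\mathcal{H}_0$ depends only on
that state and on the $T_k$ and $W_k$. It follows that, for $j\geq1$, the event
$\mathcal{H}_j^-\triangleq\mathcal{H}_{j-1}\cap\{C_j\leq\xi_j\}$ belongs to
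$\mathcal{F}_j$. We claim that
\begin{equation}\label{eq:step}
 \PP(\mathcal{H}_j\mid\mathcal{F}_j)\geq\theta^{C_j}
 \qquad\text{on }\mathcal{H}_j^-.
\end{equation}
In a waiting stage, the record does not change, and the conditional probability
of no spontaneous message is $e^{-C_j}\geq\theta^{C_j}$.

For the other stages, let $\bx$ be the current record and $m'$ the current memory
state. On $\mathcal{H}_{j-1}$ there have been no completions and no spontaneous
messages, so $m'$ was obtained from $m$ through $f_3$ alone. By \eqref{eq:sym3},
an element of $G$ that fixes the old memory state, the sampled servers, and the
destination also fixes the new memory state. Applying this to each update in
turn, we see that
\[ \text{every element of $G(m,\bx)$ fixes $m'$.} \]
In a sampling stage, \eqref{eq:sym1} now shows that the law of $\bS_k$ given
$\mathcal{F}_j$ is invariant under $G(m,\bx)$. Conditioning on $C_j=|\bS_k|$ does
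no harm, since permutations preserve dimension. In a dispatching stage, $\bx$
already contains $\bS_k$, so \eqref{eq:sym2} shows the same for $D_k$. In both
cases, Lemma \ref{lem:extend} gives \eqref{eq:step}.

Finally, \eqref{eq:step}, \eqref{eq:cost}, and Markov's inequality yield
\[ \PP(\mathcal{H}_j)\geq\theta^{\xi_j}\,\PP(\mathcal{H}_j^-)
 \geq\theta^{\xi_j}\Big(p_{j-1}-\frac{a}{\xi_j}\Big)=p_j. \qedhere \]
\end{proof}

\subsection{Completing the proof}\label{sec:end}

Suppose that $n$ is large enough and that $\eta\leq\rho/4$. On $\mathcal{H}_J$,
the record is unlucky, and its dimension is at most the constant
$\ell\triangleq\lceil\xi_1+\dots+\xi_J\rceil$. By Lemma \ref{lem:count}, it
contains at most $c$ different servers outside $B$. Therefore one of
$D_0,\dots,D_c$ lies in $B$, or two of them coincide. In the first case some job
waits at least $1/3-1/6$, and in the second some job waits at least $1-1/6$.
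Using (P1) and Lemma \ref{lem:bad}, we get
\[ (c+1)\,\eta=\sum_{k=0}^c\PP(L_k\geq1/6)\geq\PP(\mathcal{H}_J)\geq p_J. \]
Thus, whether or not $\eta\leq\rho/4$, we have for all $n$ large enough
\[ \EE^0_{\pi_n}[L_0]\geq\frac{\eta}{6}
 \geq\frac16\min\Big\{\frac{\rho}{4},\frac{p_J}{c+1}\Big\}\triangleq\zeta>0. \]
This proves Theorem \ref{thm:main}. \qed

\section{Conclusions and future work}\label{sec:conclusions}

The delay lower bound of \cite{GTZ} follows from an elementary count in the
symmetry group of the policy. The memory constraint enters only in Lemma
\ref{lem:count}, and only through the fact that each memory state has at most
$n^c$ images under that group. Two questions are left open by the argument.
\begin{itemize}
\item[(i)] The recursion \eqref{eq:rec} takes $3c+2$ successive exponentials, so
$\zeta$ is extremely small. How does the best achievable delay depend on $c$ and
$\alpha$?
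\item[(ii)] Lemma \ref{lem:count} uses the fact that $G$ realizes every
permutation of the servers. For which smaller groups of symmetries does the
theorem remain true?
\end{itemize}

\end{document}
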